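\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\F{\mathcal{F}}
\def\I{\mathbb{I}}
\def\loc{\mathrm{loc}}
\def\lo{\mathrm{lo}}
\def\hi{\mathrm{hi}}

\title[Riemann approximation with irregular integrands]{Riemann approximation of fractional integrals: optimal regularity and the error distribution for discontinuous integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a fractional Brownian motion of index $H>\frac12$. We extend the limit theorems of Garino, Nourdin and Vallois for Riemann sums to integrands containing an irregular term $F(B)$. The first order theorem holds when $F$ has $1-\frac1{2H}$ derivatives in $L^2$, and the second order theorem when it has $\min(1,\frac3{2H}-1)$. For compactly supported $F$ these conditions are also necessary. When $F$ has bounded variation, we show that its jumps create fluctuations of order $n^{-(1-H)/2}$, described for every $H\in(\frac12,1)$ by independent Brownian motions run at the local times of the jump levels. This answers a question of Garino and Viitasaari.
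\end{abstract}

\maketitle

\section{Introduction}

Integrals against a fractional Brownian motion $B$ are computed in practice through Riemann sums, and the integrands met in applications, such as option payoffs or threshold strategies, are often not smooth. One would like to know how much smoothness the asymptotic theory of the error needs, and what replaces that theory when there is too little.

The error distribution for It\^o integrals was found by Rootz\'en \cite{Ro}. For $H>\frac12$ it was found by Garino, Nourdin and Vallois \cite{GNV}. They consider an integrand controlled by $B$, with derivative process $P$. The error, multiplied by $n^{2H-1}$, tends to $\frac12\int P_sds$, and its fluctuations are an integral of $P$ against a Brownian motion if $H\le\frac34$, or against a Rosenblatt process if $H>\frac34$. The second statement requires $P$ to be H\"older continuous of order greater than $\frac12$. Regular weights are also the setting of the related works \cite{CNP,Liu,LT}. For the integrand $F(B)$ we have $P=\nabla F(B)$, so that even $F(x)=|x|$ is excluded. For convex $F$, \cite[Section 3.4]{GNV} gives the first order result when $H<\frac23$, and a second order result is not expected there.

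Discontinuous integrands were studied in \cite{AISSV}, and then by Garino and Viitasaari \cite{GV}. For $F$ of locally bounded variation, under a growth condition, they prove first order convergence to an integral of the local time, with the $L^2$ bound $O(n^{-(1-H)/2})$. They expect this rate to be sharp when $F$ jumps, and ask for the asymptotic behaviour of the rescaled difference \cite[Remark 1.5]{GV}. Related laws of large numbers are in \cite{PR}. Mixed normal limits with a local time clock are known for discretely observed diffusions \cite{Ja}, and for the additive functionals $\int f(n^H(B_s-a))ds$ \cite{HNX,JNNP}, which involve neither a grid nor increments.

In this paper we find the exact regularity under which each theorem of \cite{GNV} holds for $F(B)$, and we answer the question of \cite{GV}. We proceed in two steps.
\begin{itemize}
\item \textit{\underline{Step 1}: exponential integrands}. We bound the error for $F(x)=e^{i\xi\cdot x}$ from above and from below, uniformly in $\xi$ and in the mesh.
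\item \textit{\underline{Step 2}: an independent shift}. After any positive delay, the path of $B$ contains an independent Gaussian translation. Averaging over it makes different frequencies orthogonal, so that Step 1 passes to general $F$ with no loss of regularity. Fourier analysis with a random starting point was used for discretised occupation times by Altmeyer \cite{Al1,Al2}. Here it is applied conditionally on the past and at every scale, which gives a maximal inequality.
\end{itemize}

We fix the following notation.

{\bf (i)} $B$ is a $d$-dimensional fractional Brownian motion of index $H\in(\frac12,1)$, $T>0$ is the horizon, and $s_n=\lfloor ns\rfloor/n$. The normalised error of an $m$-dimensional integrand $u$ is the matrix $M^n(u)$ with entries
\[
M^{n,i,j}_t(u)=n^{2H-1}\int_0^t(u^i_s-u^i_{s_n})\,dB^j_s .
\]

{\bf (ii)} The rate $\nu_H(n)$ is $\sqrt n$ if $H<\frac34$, $\sqrt{n/\ln n}$ if $H=\frac34$, and $n^{2-2H}$ if $H>\frac34$.

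{\bf (iii)} $F:\R^\ell\to\R^m$ is a Borel function, with $1\le\ell\le d$. We identify $\R^\ell$ with the span of the first $\ell$ coordinates of $\R^d$ and write $F(B)=F(B^1,\dots,B^\ell)$. We put $A_t(F)=\int_0^t\nabla F(B_s)ds$. Integrals of irregular functions are defined by continuity in $F$, see Section \ref{defs}.

{\bf (iv)} $\HH^\alpha$ is the $L^2$ Sobolev space of order $\alpha$ on $\R^\ell$, and
\[
\alpha_1=1-\frac1{2H}\in\Big(0,\frac12\Big),\qquad
\alpha_2=\min\Big(1,\frac3{2H}-1\Big)\in\Big(\frac12,1\Big].
\]

{\bf (v)} A pair $(v,P)$ is \emph{regular of order $1$}, respectively $2$, if it satisfies the hypotheses of the first, respectively second, order theorem of \cite{GNV}. These are recalled in Section \ref{reg}. The limit processes $W$ and $Z$ are those of \cite{GNV}.

The first two theorems reduce to the convergences of \cite{GNV} when $\ell=1$ and $F=0$. In both, if $\ell\ge2$, we assume that $F$ vanishes near the origin. This covers any $F$ that is smooth there, since a smooth part can be moved into $v$. Some condition at the starting point is needed: for $\frac1H<b<2\le\ell$, the function $F(x)=|x|^{1-b/2}$ is in $\HH^1_\loc$, yet $\int_0^t|\nabla F(B_s)|^2ds=\infty$ a.s.

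\begin{theorem}[First order convergence]\label{T1}
Let $u=v+F(B)$, with $(v,P)$ regular of order $1$ and $F\in\HH^{\alpha_1}_\loc$. Then, in probability,
\[
M^n_t(u)\longrightarrow\frac12\int_0^tP_sds+\frac12A_t(F),\qquad t\in[0,T].
\]
The convergence is uniform on $[0,T]$ if $\ell=1$.
\end{theorem}

\begin{theorem}[Second order convergence]\label{T2}
Let $u=v+F(B)$, with $(v,P)$ regular of order $2$ and $F\in\HH^{\alpha_2}_\loc$. If $\ell=1$, take the continuous version of $F$. Then
\[
\nu_H(n)\Big(M^n(u)-\frac12\int_0^\cdot P_sds-\frac12A(F)\Big)
\]
converges
\begin{itemize}
\item stably to $\int_0^\cdot(P_s+\nabla F(B_s))\,dW_s$, if $H\le\frac34$;
\item in probability to $\int_0^\cdot(P_s+\nabla F(B_s))\,dZ_s$, if $H>\frac34$.
\end{itemize}
The convergence holds in $\mathcal C_{\R^{m\times d}}([0,T])$ if $\ell=1$ or $H<\frac34$, and at any finite set of times otherwise.
\end{theorem}

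Both conditions are necessary, for each individual function with compact support.

\begin{theorem}[Optimality]\label{T3}
Let $F\in L^2(\R^\ell)$ have compact support, let $0<s<t\le T$, and put $Y_n=M^n_t(F(B))-M^n_s(F(B))$.
\begin{enumerate}
\item $Y_n$ stays bounded in $L^2(\Omega)$ as $n\to\infty$ if and only if $F\in\HH^{\alpha_1}$.
\item Let $F\in\HH^{\alpha_1}$. Then $\nu_H(n)\big(Y_n-\frac12(A_t(F)-A_s(F))\big)$ stays bounded in $L^2(\Omega)$ if and only if $F\in\HH^{\alpha_2}$.
\end{enumerate}
If $\ell=1$, ``in $L^2(\Omega)$'' can be replaced by ``in probability'' in (2), and also in (1) when $F$ is bounded.
\end{theorem}

A function with a jump is not in $\HH^{\alpha_2}_\loc$, and its fluctuations are of another kind. Let $L_t(a)$ be the jointly continuous local time of $B^1$ (see \cite{GH}), and let $\Delta F(a)=F(a+)-F(a-)$. We write $\beta^{a,j}$ for independent standard Brownian motions, independent of $B$.

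\begin{theorem}[Discontinuous integrands]\label{T4}
Let $u=v+F(B^1)$, with $(v,P)$ regular of order $2$ and $F:\R\to\R^m$ of locally bounded variation. For every $H\in(\frac12,1)$, stably in $\mathcal C_{\R^{m\times d}}([0,T])$,
\begin{multline*}
\Big\{n^{\frac{1-H}2}\Big(M^{n,i,j}(u)-\frac12\int_0^\cdot P^{i,j}_sds-\frac{\I_{j=1}}2\int_\R L_\cdot(a)\,dF^i(a)\Big)\Big\}_{i,j}\\
\longrightarrow\Big\{\Sigma_j\sum_a\Delta F^i(a)\,\beta^{a,j}\big(L_\cdot(a)\big)\Big\}_{i,j}.
\end{multline*}
The constants $\Sigma_1$ and $\Sigma_2=\dots=\Sigma_d$, given by \eqref{Sigma}, are positive, finite and depend only on $H$.
\end{theorem}

Thus the rate of \cite{GV} is attained exactly when $F$ has a jump, both for $\int F(B^1)dB^1$ and for $\int F(B^1)dB^2$, and there is no transition at $H=\frac34$. For $\ell\ge2$ we do not prove uniformity in time in Theorem \ref{T1}, nor in Theorem \ref{T2} when $H\ge\frac34$.

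Section 2 collects the tools and definitions. Section 3 treats convex functions, power singularities, which give every intermediate rate, and products of $F(B)$ with a controlled process. Section 4 proves the four theorems and does not use Section 3.

\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, with $2\le q<\infty$, and $[\cdot]_\kappa$ for the H\"older seminorm, with $\kappa\in(\frac12,H)$. Positive constants $c,C$ may change from line to line. We put $e_\eta(x)=e^{i\eta\cdot x}$ and $\hat f(\eta)=\int fe_{-\eta}$. A function on $\R^\ell$ is called \emph{smooth} below if it belongs to every $\HH^\alpha$.

All estimates are componentwise, so we state them for scalar $F$. Define the $\R^d$-valued processes
\[
I_t(F)=\int_0^tF(B_s)dB_s,\qquad M^n(F)=M^n(F(B)),\qquad\Phi^n(F)=M^n(F)-\tfrac12A(F),
\]
and put $A^n=A$. When $n=1$ we omit the index, let time run over $\R_+$, and call $[k,k+1]$ a \emph{cell}. For $\Lambda\in\{A,M,\Phi\}$,
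\begin{equation}\label{scale}
\Lambda^n_t(F)=n^{H-1}\Lambda_{nt}\big(F(n^{-H}\cdot)\big),
\end{equation}
where the right side is computed along the fractional Brownian motion $n^HB_{\cdot/n}$.

We realise $B$ on the canonical space of a two-sided Brownian motion $\omega$ as
\[
B_t=c_0\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)d\omega_r .
\]
For $t\ge0$, let $\F_t=\sigma(\omega_r:r\le t)$, $\E_t=\E[\,\cdot\,|\F_t]$ and $\theta_t\omega=\omega_{t+\cdot}-\omega_t$.

Three standard facts are used freely. The first is Young's inequality,
$|\int_s^t(g_r-g_s)dB_r|\le C[g]_\kappa[B]_\kappa|t-s|^{2\kappa}$.
The second is Kolmogorov's criterion: if $\|V_t-V_s\|_q\le a|t-s|^\gamma$ on an interval of length $h$ and $0\le\gamma'<\gamma-\frac1q$, then $\|[V]_{\gamma'}\|_q\le Cah^{\gamma-\gamma'}$. It holds for Hilbert-valued $V$ and under $\sigma$-finite measures. The third is the \emph{approximation principle}: if $Y^{n,k}\to Y^k$ stably for each $k$, $Y^k\to Y$ in probability, and $\lim_k\limsup_n\PP(|Y^n-Y^{n,k}|>\varepsilon)=0$ for every $\varepsilon>0$, then $Y^n\to Y$ stably. The same holds for convergence in probability.

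\subsection{Reminders on regular integrands}\label{reg}
Let $v$ and $P$ be $\sigma(B)$-measurable processes with values in $\R^m$ and $\R^{m\times d}$, such that the Young integrals
$\mathcal L^{i,j}_{s,t}=\int_s^t(v_r-v_s-P_s(B_r-B_s))^i\,dB^j_r$
exist. Consider the condition that, for all $i,j$ and uniformly as $(t-s)+(y-x)\to0$,
\[
\E[\mathcal L^{i,j}_{s,t}\mathcal L^{i,j}_{x,y}]=o\Big(g(t-s)\,g(y-x)\,\E[(B^1_t-B^1_s)(B^1_y-B^1_x)]\Big).
\]
The pair is regular of order $1$ if this holds with $g(h)=h^{2H-1}$, $P$ is continuous, and $\sup|P|$ has a moment of order greater than $2$. It is regular of order $2$ if this holds with $g(h)=h^{2H-1}/\nu_H(1/h)$, and $v$ and $P$ are H\"older of orders greater than $1-H$ and $\frac12$ respectively. For $H>\frac34$, order $2$ also requires a moment of order greater than $2$ for the H\"older seminorm of $P$.

Let $W$ be the $d\times d$ Brownian motion independent of $B$, and $Z$ the $d\times d$ Rosenblatt process, of \cite[Section 2.5]{GNV}.

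\begin{proposition}[{\cite[Theorems 1.2, 1.3 and Proposition 3.2]{GNV}}]\label{known}
If $(v,P)$ is regular of order $1$, then $M^n(v)\to\frac12\int_0^\cdot P_sds$ uniformly in probability. If it is regular of order $2$, then $\nu_H(n)(M^n(v)-\frac12\int_0^\cdot P_sds)$ converges in $\mathcal C_{\R^{m\times d}}([0,T])$, stably to $\int_0^\cdot P\,dW$ for $H\le\frac34$ and in probability to $\int_0^\cdot P\,dZ$ for $H>\frac34$. For smooth $F$, the pair $(F(B),\nabla F(B))$ is regular of order $2$.
\end{proposition}

\subsection{An independent shift}
The next lemma is a form of local nondeterminism.

\begin{lemma}\label{shift}
Let $t\ge0$ and $h>0$. There is a centred Gaussian vector $\zeta\in\R^\ell$ with covariance $ch^{2H}\mathrm{Id}$ which is independent of $\F_t\vee\sigma(B_s-\zeta:s\ge t+h)$. Hence every nonnegative functional $U$ of the path on $[t+h,\infty)$ satisfies
\[
\E_t\,U(B)\le Ch^{-H\ell}\;\E_t\int_{\R^\ell}U(x+B)\,dx .
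\]
\end{lemma}

\begin{proof}
We may assume $t=0$ and $h=d=1$. Take $\vartheta\in C^\infty(\R)$ equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$, and put $g(r)=\int(r-s)_+^{1/2-H}\vartheta''(s)ds$. This function is locally bounded and vanishes on $\R_-$. An integration by parts gives $g(r)=O(r^{-1/2-H})$ at infinity, so $g\in L^2$. By the beta integral, $\int(s-r)_+^{H-1/2}g(r)dr$ is a positive multiple of $\vartheta(s)$. We normalise $g$ so that $\E[B_s\int g\,d\omega]=\vartheta(s)$. Then $\zeta=\|g\|_{L^2}^{-2}\int g\,d\omega$ is uncorrelated with $\omega_r$ for $r\le0$, and with $B_s-\zeta$ for $s\ge1$. For the last claim, bound the density of $\zeta$ by its maximum and use the translation invariance of $dx$.
\end{proof}

\subsection{Martingale tools}
The next two lemmas are versions of inequalities of McLeish \cite{McL} and Stroock \cite{St}.

\begin{lemma}\label{mix}
Let $(\mathcal G_k)_{k\ge0}$ be a filtration and let $\xi_k$ be $\mathcal G_{k+1}$-measurable. Suppose that $\|\xi_k\|_q\le a_0$ and $\|\E[\xi_k|\mathcal G_{k-l}]\|_q\le a_l$ for $1\le l\le k$, with $(a_l)$ nonincreasing. Then
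\[
\Big\|\max_{N'\le N}\Big|\sum_{k<N'}\xi_k\Big|\Big\|_q\le C_q\sqrt N\sum_{l\ge0}\frac{a_l}{\sqrt{1+l}} .
\]
The same holds for variables depending on a parameter $x$, with all norms taken in $L^q(dx\otimes\PP)$.
\end{lemma}

\begin{proof}
Let $E_i=\E[\,\cdot\,|\mathcal G_i]$ for $i\ge0$ and $E_i=0$ for $i<0$. For $k<N$,
\[
\xi_k=(\xi_k-E_k\xi_k)+\sum_{1\le2^j\le N}(E_{k+1-2^j}-E_{k+1-2^{j+1}})\xi_k .
\]
The first terms are martingale differences. So are the terms of index $j$, when $k$ runs through a residue class modulo $2^j$. A class has at most $2N2^{-j}$ terms, each of norm at most $2a_{2^j-1}$. By the inequalities of Burkholder and Minkowski, index $j$ contributes at most $C\sqrt N2^{j/2}a_{2^j-1}$. It remains to sum over $j$.
\end{proof}

\begin{lemma}\label{bmo}
Let $V$ be continuous and adapted on $[0,N]$, with $V_0=0$. If $\E_t|V_N-V_t|\le\E_t\Xi$ for all $t$, where $\Xi\ge0$, then $V^*=\sup|V|$ satisfies $\|V^*\|_q\le C_q\|\Xi\|_q$.
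\end{lemma}

\begin{proof}
The hypothesis extends to stopping times, by approximation from above and Fatou's lemma. Applying it at the times when $|V|$ reaches $\lambda$ and $2\lambda$ gives $\lambda\PP(V^*\ge2\lambda)\le2\E[\Xi;V^*\ge\lambda]$. Integrate against $\lambda^{q-2}d\lambda$ on $(0,R)$ to get $\E(V^*\wedge R)^q\le C\E[\Xi(V^*\wedge R)^{q-1}]$. Apply H\"older's inequality and let $R\to\infty$.
\end{proof}

We also need a case of Jacod's theorem \cite[Theorem IX.7.28]{JS}. Its condition on martingales orthogonal to $\omega$ is void here, by martingale representation.

\begin{proposition}\label{jacod}
Enlarge $\F_0$ by an independent random variable. Let $\xi^n_k$ be square integrable $\F_{(k+1)/n}$-measurable vectors with $\E_{k/n}\xi^n_k=0$. Assume that for all $t\le T$ and $\varepsilon>0$, with sums over $k<\lfloor nt\rfloor$ and limits in probability,
\begin{gather*}
\sum\E_{k/n}[\xi^n_k\otimes\xi^n_k]\to C_t,\qquad
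\sum\E_{k/n}[|\xi^n_k|^2\I_{|\xi^n_k|>\varepsilon}]\to0,\\
\sum\E_{k/n}[\xi^n_k\otimes(\omega_{(k+1)/n}-\omega_{k/n})]\to0,
\end{gather*}
where $C$ is continuous. Then $\sum_{k<\lfloor n\cdot\rfloor}\xi^n_k$ converges stably, in the Skorohod space, to a continuous process which, given $\F_T$, is centred Gaussian with independent increments and covariance $C_t$.
\end{proposition}

\subsection{Integrals of irregular functions}\label{defs}
Section 4 shows that, over any interval $[s,t]$ with $s>0$, the increments of
\[
I(F),\qquad A(F),\qquad\int\nabla F(B)\,dZ\quad(H>\tfrac34)
\]
are continuous linear maps of a smooth $F$ into $L^2(\Omega)$, for the norms of $L^2$, $\HH^{\alpha_1}$ and $\HH^{\alpha_2}$ respectively. See \eqref{I2}, \eqref{incr} and the proof of Theorem \ref{T2}. We extend them to these spaces by continuity. If $\ell=1$, the bounds hold for the supremum over $[0,T]$, so the extensions are continuous processes started at $0$.

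Mollification shows that an increment vanishes on the event that the path stays, during $[s,t]$, in an open set where $F=0$. The definitions therefore extend to the local spaces. For the same reason they extend down to time $0$ when $\ell\ge2$ and $F$ vanishes near the origin. In proving convergence in probability or stable convergence, we may thus multiply $F$ by a smooth cutoff and \emph{assume that it has compact support}.

These are the usual objects whenever the latter exist. By \eqref{incr}, the increments of $I(F)$ are limits of Riemann sums for every $F\in L^2$. For $F\in\HH^1$, $A(F)$ is a Lebesgue integral. For $\ell=1$, the first component of $I_t(F)$ is $\int_0^{B^1_t}F(y)dy$. If moreover $F$ has bounded variation, the occupation formula gives $A_t(F)=(\int L_t\,dF,0,\dots,0)$.

\section{Examples}

In this section $d=\ell=m=1$.

\subsection{Convex functions}
A convex function is locally Lipschitz, hence in $\HH^1_\loc\subset\HH^{\alpha_2}_\loc$. Both limit theorems therefore hold for the integrands of \cite[Proposition 3.8]{GNV}, for all $H\in(\frac12,1)$. For $H>\frac34$, Theorem \ref{T2} even applies to some nowhere differentiable functions, since it covers all H\"older functions of order greater than $\frac3{2H}-1$.

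\subsection{Power singularities}
The function $F(x)=(x-a)^\gamma\I_{x>a}$ is in $\HH^\alpha_\loc$ exactly when $\alpha<\gamma+\frac12$. The next result describes the range strictly between the two thresholds. The function $\sigma_1$ is defined in \eqref{sigma}.

\begin{proposition}
If $\alpha_1<\gamma+\frac12<\alpha_2$ then, stably in $\mathcal C_\R([0,T])$,
\[
n^{\frac{1-H}2+H\gamma}\,\Phi^n(F)\longrightarrow S_\gamma\,\beta^{a,1}(L_\cdot(a)),\qquad
S_\gamma^2=\frac{\Gamma(1+\gamma)^2}{2\pi}\int_\R\frac{\sigma_1(\eta)^2}{|\eta|^{2+2\gamma}}d\eta\in(0,\infty).
\]
\end{proposition}

\begin{proof}
Multiply $F$ by a smooth cutoff equal to $1$ near $a$, and let $g(\eta)=\Gamma(1+\gamma)(i\eta)^{-1-\gamma}$. Then $\hat F(\xi)=e^{-i\xi a}g(\xi)b(\xi)$, where $b$ is bounded and tends to $1$ at infinity. Define $f_K$ by $\hat f_K=g\,\I_{1/K\le|\eta|\le K}$, and put $R_n=n^{H\gamma}F-f_K(n^H(\cdot-a))$. In the notation of Section 4, $\delta_n(R_n)=O(1)$ and
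\[
n^{1-H}\|R_n\|_{\Phi,n}^2=\int|b(n^H\eta)-\I_{1/K\le|\eta|\le K}|^2\,|g(\eta)|^2w_\Phi(\eta)^2d\eta .
\]
The assumption on $\gamma$ says that $|g|^2w_\Phi^2$ is integrable. So the right side vanishes as $n\to\infty$ and then $K\to\infty$. We conclude by \eqref{max}, Proposition \ref{band} and the approximation principle.
\end{proof}

\subsection{Controlled multipliers}
Let $y,y'$ be $\sigma(B)$-measurable processes, not necessarily adapted. Assume that a.s., for every $\kappa<H$, $y'$ is $\kappa$-H\"older and $y_t-y_s-y'_s(B_t-B_s)=O(|t-s|^{2\kappa})$. Let $F$ be as in Theorem \ref{T2} or Theorem \ref{T4}, and let $r_n$ be the corresponding rate. Put $\tilde F(x)=xF(x)$, and denote by $(\Psi,\tilde\Psi)$ the limit of $r_n(\Phi^n(F),\Phi^n(\tilde F))$ given by that theorem. For $u=yF(B)$, we understand $\int u\,dB$ as the Young integral $\int y\,dI(F)$.

\begin{proposition}
Let $h=y-y'B$. In the same sense as in the theorem,
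\[
r_n\Big(M^n(u)-\frac12\int_0^\cdot h\,dA(F)-\frac12\int_0^\cdot y'dA(\tilde F)\Big)\longrightarrow\int_0^\cdot h\,d\Psi+\int_0^\cdot y'd\tilde\Psi ,
\]
where the integrals are uniform limits of dyadic Riemann sums.
\end{proposition}

For instance, if $H\le\frac34$ and $F\in\HH^1_\loc$, the centring is $\frac12\int P\,ds$ and the limit is $\int P\,dW$, with the possibly unbounded weight $P=yF'(B)+y'F(B)$.

\begin{proof}
Assume that $F$ has compact support. The function $\varrho_s=y_{s_n}-h_s-y'_sB_{s_n}$ vanishes at each $k/n$, and its $\kappa$-H\"older seminorm on $[\frac kn,\frac{k+1}n)$ is $O(n^{-\kappa})$. Since $dI(\tilde F)=B\,dI(F)$,
\[
M^n(u)=\int_0^\cdot h\,dM^n(F)+\int_0^\cdot y'dM^n(\tilde F)-n^{2H-1}\int_0^\cdot\varrho_sF(B_{s_n})dB_s .
\]
By Young's inequality the last term is $O(n^{2H-3\kappa})$, which is $o(1/r_n)$ for $\kappa$ close to $H$.

Let $V=r_n\Phi^n(F)$. Let $v_j$ be $\sup|V|$ plus the sum of the absolute increments of $V$ over the $j$th dyadic partition of $[0,T]$. In the proofs of Theorems \ref{T2} and \ref{T4} we see that $r_n(\|F\|_{\Phi,n}+n^{(H-1)/2}\delta_n(F))$ is bounded. So \eqref{max} and \eqref{incr1} give $\E v_j\le C2^{j/2}$, uniformly in $n$. The same bound holds for $\Psi$, by Fatou's lemma, and for $A(F)$, by \eqref{incr} and \eqref{maxA}. The Riemann sums of $\int h\,dV$ of levels $j$ and $j-1$ differ uniformly by at most $C[h]_\kappa2^{-j\kappa}v_j$. As $\kappa>\frac12$, these sums converge in probability as $j\to\infty$, uniformly in $n$. The same applies to $y'$ and $\tilde F$. For fixed $j$ the sums converge jointly as $n\to\infty$, and the approximation principle finishes the proof.
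\end{proof}

\section{Proofs of the main theorems}

\subsection{Exponential integrands}
We work with mesh $1$. For $\eta\in\R^d\setminus\{0\}$, put
\[
\tau=\tau(\eta)=\lceil|\eta|^{-1/H}\rceil,\qquad\phi_k=\Phi_{k+1}(e_\eta)-\Phi_k(e_\eta).
\]
We have $\phi_{l+k}=e^{i\eta\cdot B_l}\,\phi_k\circ\theta_l$, and similarly for $A$ and $M$. Thus moments of moduli, and covariances, are invariant under integer time shifts. The sizes of $A$, $M$ and $\Phi$ will be given by the weights
\begin{gather*}
w_A(\eta)=|\eta|^{\alpha_1},\qquad w_M(\eta)=(|\eta|\wedge1)^{\alpha_1},\\
w_\Phi(\eta)=\begin{cases}|\eta|^{\alpha_1}&\text{if }|\eta|\ge1,\\ |\eta|^{\alpha_2}&\text{if }|\eta|<1,\ H\ne\frac34,\\ |\eta|\sqrt{\ln(e/|\eta|)}&\text{if }|\eta|<1,\ H=\frac34.\end{cases}
\end{gather*}
For $|\eta|\le1$ and every $H$,
\begin{equation}\label{wsum}
w_\Phi(\eta)^2\asymp|\eta|^2\sum_{k=1}^\tau k^{4H-4}\ge|\eta|^2\tau^{4H-3}.
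\end{equation}

\begin{lemma}\label{gauss}
Write $z=|\eta|^2k^{2H}$. For $k\ge1$,
\begin{equation}\label{cond}
\|\E_0\phi_k\|_q\le C_q|\eta|k^{2H-2}e^{-cz}.
\end{equation}
If $d=1$ and $k\ge2$, then $\rho_k=\E[\phi_k\overline{\phi_0}]$ satisfies
\begin{equation}\label{cov}
\rho_k=\tfrac14\eta^2k^{4H-4}e^{-z/2}Q(z)+O(\eta^2k^{2H-3}e^{-cz}),
\end{equation}
where $Q(z)=2c_H^2-4c_HH^2z+H^4z^2$ and $c_H=H(2H-1)$.
\end{lemma}

\begin{proof}
Let $\mu(x)=H\,\mathrm{sign}(x)|x|^{2H-1}$, so that $\partial_s\E[B^1_rB^1_s]=\mu(s)-\mu(s-r)$. Since $\int_0^1\mu=\frac12$,
\[
\phi_k=\int_k^{k+1}\big(U(s,ds)-U(k,ds)\big),\quad
U(r,ds)=e^{i\eta\cdot B_r}\big\{dB_s+i\eta(\mu(s-r)-\tfrac12)ds\big\}.
\]
For a centred Gaussian vector $(X,G,G')$ and constants $a,a'$,
\begin{align*}
\E[e^{iX}(G+a)]&=e^{-\E X^2/2}(a+i\E XG),\\
\E[e^{iX}(G+a)(G'+a')]&=e^{-\E X^2/2}\big\{\E GG'+(a+i\E XG)(a'+i\E XG')\big\}.
\end{align*}
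We apply these identities to the Riemann sums of the integrals, which converge in every $L^q(\Omega)$ by Young's inequality.

The process $Y_s=\E_0B_s$ is smooth on $(0,\infty)$, with $\|Y_s\|_q=C_qs^H$ and $\|\dot Y_s\|_q=C_q's^{H-1}$. The process $B-Y$ is independent of $\F_0$, and its components have variance $c_1s^{2H}$. With $g(r)=\exp(i\eta\cdot Y_r-c_1|\eta|^2r^{2H}/2)$, the first identity gives
\[
\E_0U(r,ds)=g(r)\big\{\dot Y_s+i\eta(\mu(s)-\tfrac12-\E[Y^1_r\dot Y^1_s])\big\}ds .
\]
Let $k\le r\le s\le k+1$. Then $|g(r)|\le e^{-cz}$ and $\|g'(r)\|_{2q}\le C|\eta|k^{H-1}e^{-cz}$. The bracket has $L^{2q}$ norm at most $Ck^{H-1}(1+\sqrt z)$, and its derivative in $r$ is at most $C|\eta|k^{2H-2}$. Integrating the derivative of the product from $r=k$ to $r=s$ proves \eqref{cond}.

Now let $d=1$, $r,s\in[k,k+1]$ and $r',s'\in[0,1]$. The second identity gives $\E[U(r,ds)\overline{U(r',ds')}]=\mathcal G\,ds\,ds'$, with
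\[
\mathcal G=e^{-\eta^2(r-r')^{2H}/2}\big\{\mu'(s-s')-\eta^2(\mu(s-r')-\tfrac12)(\mu(r-s')+\tfrac12)\big\}.
\]
So $\rho_k$ is the integral of $\partial_r\partial_{r'}\mathcal G$ over $\{k<r<s<k+1,\ 0<r'<s'<1\}$, a set of volume $\frac14$. After differentiating, we drop the two constants $\frac12$ and replace the four time differences by $k$. The error is $O(\eta^2k^{4H-4}k^{1-2H}e^{-cz})$. What is left is
\[
\eta^2e^{-z/2}\big(2\mu'(k)^2-4\eta^2\mu(k)^2\mu'(k)+\eta^4\mu(k)^4\big)=\eta^2k^{4H-4}e^{-z/2}Q(z).\qedhere
\]
\end{proof}

\begin{proposition}\label{upper}
For $\Lambda\in\{A,M,\Phi\}$, $q\ge2$ and $0\le s\le t$,
\[
\|\Lambda_t(e_\eta)-\Lambda_s(e_\eta)\|_q\le C_q\sqrt{t-s}\;w_\Lambda(\eta).
\]
\end{proposition}

\begin{proof}
\textit{\underline{Step 1: the process $A$}.} By scaling and stationarity, assume $|\eta|=1$ and $s=0$. The variables $\xi_k=\int_k^{k+1}e^{i\eta\cdot B_r}dr$ satisfy $|\xi_k|\le1$ and $|\E_{k-l}\xi_k|\le e^{-cl}$. Lemma \ref{mix} gives the bound for integer $t$, and a fraction of a cell is bounded by its length. Since $\Phi=M-\frac12A$, it remains to treat $M$ for $|\eta|\ge1$ and $\Phi$ for $|\eta|<1$.

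\textit{\underline{Step 2: inside a cell}.} Split $dB$ into its components along $\eta$ and orthogonal to $\eta$. The first part of $I_t(e_\eta)-I_s(e_\eta)$ is at most $|B_t-B_s|$, by the change of variable formula. Given $\eta\cdot B$, the second is Gaussian with variance at most $C|t-s|^{2H}$, because $\mu'\ge0$. Hence
\begin{equation}\label{Isym}
\|I_t(e_\eta)-I_s(e_\eta)\|_q\le C|t-s|^H .
\end{equation}
For $s,t$ in one cell, the same bound follows for $M$. For such $s,t$, Young's inequality also gives
\begin{equation}\label{cell}
\|\Phi_t(e_\eta)-\Phi_s(e_\eta)\|_q\le C|\eta||t-s|^\kappa .
\end{equation}
We may therefore assume that $[s,t]=[0,N]$ with $N$ an integer.

\textit{\underline{Step 3: $|\eta|\ge1$}.} Apply Lemma \ref{mix} to the cell increments of $M(e_\eta)$. Step 2 gives $a_0=C$. By \eqref{cond} and $|\E_0e^{i\eta\cdot B_r}|\le e^{-c|\eta|^2r^{2H}}$, the conditional expectation at lag $l\ge1$ has norm at most $C|\eta|e^{-c|\eta|^2l^{2H}}\le Ce^{-c'l}$. So $\|M_N(e_\eta)\|_q\le C\sqrt N$.

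\textit{\underline{Step 4: $|\eta|<1$}.} Let $\chi_k$ be the matrix with entries
\[
\chi_k^{j,l}=\int_k^{k+1}(B^l_s-B^l_k)dB^j_s-\tfrac12\I_{j=l}.
\]
By Taylor's formula and Young's inequality,
\begin{equation}\label{taylor}
\|\phi_k-ie^{i\eta\cdot B_k}\chi_k\eta\|_q\le C|\eta|^2 .
\end{equation}
Each entry is a double Wiener integral of the indicator of a triangle, so
\[
0\le\E[\chi^{j,l}_k\chi^{j,l}_0]\le2\,\E[(B^1_{k+1}-B^1_k)B^1_1]^2\le C(1+k)^{4H-4}.
\]
By hypercontractivity and \eqref{wsum}, $\|\sum_{a\le k<b}\chi_k\eta\|_{2q}\le C\sqrt{b-a}\,w_\Phi$ when $b-a\le\tau$. Splitting $[a,b]$ at an integer changes $e^{i\eta\cdot B_a}\sum_{a\le k<b}\chi_k\eta$ into two such terms, at a cost of at most $C|\eta|(b-a)^{H+1/2}w_\Phi$ in $L^q$. We halve repeatedly; the costs form a geometric series since $H+\frac12>1$. For $N\le\tau$ this gives
\[
\|\Phi_N(e_\eta)\|_q\le C\sqrt N(1+|\eta|N^H)w_\Phi+CN|\eta|^2\le C\sqrt N\,w_\Phi .
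\]
For $N>\tau$, group the cells in blocks of length $\tau$. The last display controls each block, including an incomplete last one, and gives $a_0=C\sqrt\tau\,w_\Phi$. By \eqref{cond} and \eqref{wsum}, the conditional expectation of a block at lag $l\ge1$ has norm at most $C|\eta|\tau^{2H-1}e^{-cl}\le C\sqrt\tau\,w_\Phi e^{-cl}$. Lemma \ref{mix} concludes.
\end{proof}

By \eqref{cond}, the covariances of $(\phi_k)$ are summable. So, for $\eta\in\R\setminus\{0\}$ viewed as a frequency in the first coordinate, we can define
\begin{equation}\label{sigma}
\sigma_j(\eta)^2=\lim_{N\to\infty}\frac1N\E|\Phi^j_N(e_\eta)|^2\le Cw_\Phi(\eta)^2 .
\end{equation}

\begin{proposition}\label{lower}
There are $K>1$ and $c>0$ such that, for $\Lambda\in\{M,\Phi\}$, $|\eta|\notin[1/K,K]$ and $t-s\ge K\tau(\eta)$,
\[
\|\Lambda_t(e_\eta)-\Lambda_s(e_\eta)\|_2\ge c\sqrt{t-s}\;w_\Lambda(\eta).
\]
\end{proposition}

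\begin{proof}
Taking the component along $\eta$, we may assume $d=1$. Incomplete cells contribute $O(w_\Lambda)$, so we may assume $[s,t]=[0,N]$. For $N\ge\tau$,
\[
\E|A_N(e_\eta)|^2=\eta^2\int_{[0,N]^2}e^{-\eta^2|r-r'|^{2H}/2}dr\,dr'\ge cNw_A^2 .
\]
We have $w_M=o(w_A)$ at infinity and $w_\Phi=o(w_A)$ at zero. With Proposition \ref{upper}, this settles $\Phi$ for large $\eta$ and $M$ for small $\eta$.

For large $\eta$, $M_N(e_\eta)=O(1/|\eta|)-\sum_{k<N}e^{i\eta B_k}(B_{k+1}-B_k)$. The summands have $L^2$ norm $1$, and their inner product at lag $k\ge1$ is at most $(1+z)e^{-z/2}$ in modulus. So $\E|M_N(e_\eta)|^2\ge N/2$ for large $\eta$.

It remains to treat $\Phi$ as $\eta\to0$. We have $\rho_0,\rho_1=O(\eta^2)$ by \eqref{cell}. By \eqref{cov} and \eqref{wsum},
\[
\big|\E|\Phi_N(e_\eta)|^2-N\sigma_1^2\big|\le2\sum_kk|\rho_k|\le C\eta^2\tau^{4H-2}\le C\tau w_\Phi^2 .
\]
So it suffices to prove that $\sigma_1^2=\rho_0+2\sum_{k\ge1}\mathrm{Re}\,\rho_k\ge cw_\Phi^2$.

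If $H<\frac34$, then \eqref{taylor}, \eqref{cov} and dominated convergence give $\eta^{-2}\sigma_1^2\to\sum_{k\in\mathbb Z}\E[\chi_{|k|}\chi_0]\ge\frac12$. If $H\ge\frac34$, we use
\[
\sigma_1^2=\frac{\eta^2}2\sum_{k\ge2}k^{4H-4}e^{-z/2}Q(z)+O(\eta^2).
\]
For $H=\frac34$ the sum is $Q(0)\ln\tau+O(1)$, as required. For $H>\frac34$, the sum multiplied by $|\eta|^{4-3/H}$ is a Riemann sum, and tends to
\[
2c_H^2J_0-4c_HH^2J_1+H^4J_2,\qquad J_i=\int_0^\infty x^{4H-4+2Hi}e^{-x^{2H}/2}dx .
\]
Integration by parts gives $HJ_1=(4H-3)J_0$ and $HJ_2=(6H-3)J_1$. The limit therefore equals $H^2(2H-1)J_0>0$. So $\sigma_1^2\ge c|\eta|^{3/H-2}=cw_\Phi^2$.
\end{proof}

In particular $\sigma_1(\eta)>0$ for large $\eta$. For $j\ge2$,
\[
\Phi^j_N(e_\eta)=\int_0^Ne^{i\eta B^1}dB^j-\sum_{k<N}e^{i\eta B^1_k}(B^j_{k+1}-B^j_k).
\]
The integral has second moment at most $N\int_\R e^{-\eta^2|x|^{2H}/2}\mu'(x)dx$. The summands have norm $1$ and inner products at most $e^{-z/2}$. So $\sigma_j(\eta)\to1$ as $\eta\to\infty$. Since $w_\Phi^2/\eta^2$ is integrable on $\R$,
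\begin{equation}\label{Sigma}
\Sigma_j^2:=\frac1{2\pi}\int_\R\frac{\sigma_j(\eta)^2}{\eta^2}\,d\eta\in(0,\infty).
\end{equation}

\subsection{From exponentials to general functions}
Put
\[
w_{\Lambda,n}(\xi)=n^{H-1/2}w_\Lambda(n^{-H}\xi),\qquad\|F\|_{\Lambda,n}^2=\int_{\R^\ell}|\hat F|^2w_{\Lambda,n}^2 ,
\]
and $\|\cdot\|_\Lambda=\|\cdot\|_{\Lambda,1}$. Note that $w_{A,n}=w_A$. For smooth $f$, Fourier inversion and Plancherel's theorem give, path by path,
\begin{equation}\label{planch}
\begin{split}
\mathcal E_{s,t}^2&:=\int_{\R^\ell}|(\Lambda_t-\Lambda_s)(f(x+\cdot))|^2dx\\
&\phantom{:}=(2\pi)^{-\ell}\int_{\R^\ell}|\hat f(\eta)|^2\,|(\Lambda_t-\Lambda_s)(e_\eta)|^2d\eta .
\end{split}
\end{equation}
By Proposition \ref{upper} and Minkowski's inequality,
\begin{equation}\label{energy}
\|\mathcal E_{s,t}\|_q\le C_q\sqrt{t-s}\,\|f\|_\Lambda .
\end{equation}

\begin{proposition}
Let $0<s<t\le T$, and assume $s\ge1/n$ in the statements about $M$ and $\Phi$. Then
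\begin{align}
\|I_t(F)-I_s(F)\|_2&\le C(t-s)^Hs^{-H\ell/2}\|F\|_{L^2},\label{I2}\\
\|\Lambda^n_t(F)-\Lambda^n_s(F)\|_2&\le C(t-s)^{1/2}s^{-H\ell/2}\|F\|_{\Lambda,n}.\label{incr}
\end{align}
If $H<\frac34$, then also
\begin{equation}\label{maxd}
\Big\|\sup_{t\in[s,T]}|\Phi^n_t(F)-\Phi^n_s(F)|\Big\|_2\le C_{s,T}\,n^{-1/2}\|\nabla F\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $F$ smooth. All the increments depend only on the path after time $s/2$. So \eqref{incr} follows from \eqref{scale}, Lemma \ref{shift} and \eqref{energy}. In the same way, \eqref{I2} follows from \eqref{Isym}.

Let $H<\frac34$ and consider the cell increments of $\Phi(f(x+\cdot))$ in $L^2(dx\otimes\PP)$. By Plancherel's theorem, \eqref{cond} and \eqref{cell}, Lemma \ref{mix} applies with $a_l=C(1+l)^{2H-2}\|\nabla f\|_{L^2}$, and its series converges. By \eqref{cell} and Kolmogorov's criterion, the oscillation on each cell has norm at most $C\|\nabla f\|_{L^2}$. Hence $\sup_{t\le N}|\Phi_t(f(x+\cdot))|$ has norm at most $C\sqrt N\|\nabla f\|_{L^2}$. Lemma \ref{shift} and \eqref{scale} give \eqref{maxd}.
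\end{proof}

For $\ell=1$ we can reach time $0$, the supremum, and a moment beyond the second. The first term of the Riemann sum involves the point value $F(0)$, which we account for by
\[
\delta_n(F)=\Big|F(0)-\frac1{2\pi}\int_{|\xi|\le n^H}\hat F(\xi)d\xi\Big| .
\]

\begin{proposition}
Let $\ell=1$, $p=\frac{2H}{1-H}>2$ and $nT\ge1$. For $F\in\HH^{\alpha_1}$ and $0<s<t$, with $C$ independent of $T$,
\begin{align}
\Big\|\sup_{[0,T]}|A(F)|\Big\|_p&\le CT^{\frac{1-H}2}\|F\|_A,\label{maxA}\\
\Big\|\sup_{[0,T]}|\Phi^n(F)|\Big\|_p&\le CT^{\frac{1-H}2}\|F\|_{\Phi,n}+Cn^{H-1}\delta_n(F),\label{max}\\
\|\Phi^n_t(F)-\Phi^n_s(F)\|_2&\le C(t-s)^{\frac12}s^{-\frac H2}\big(\|F\|_{\Phi,n}+n^{\frac{H-1}2}\delta_n(F)\big).\label{incr1}
\end{align}
For bounded $F\in L^2$ and $1/n\le s<t\le T$,
\begin{equation}\label{maxM}
\|M^n_t(F)-M^n_s(F)\|_p\le C_T\big(\|F\|_{M,n}+\sup|F|\big).
\end{equation}
\end{proposition}

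\begin{proof}
It suffices to treat smooth $F$. Indeed, since $\alpha_1<\frac12$, any $F\in\HH^{\alpha_1}$ is the limit in $\HH^{\alpha_1}$ of smooth functions with the same value at $0$. For \eqref{maxM}, mollify and use Fatou's lemma. By \eqref{scale} we work with mesh $1$, horizon $N=nT$ and $f=F(n^{-H}\cdot)$, noting that $\|F\|_{\Lambda,n}=n^{(H-1)/2}\|f\|_\Lambda$.

\textit{\underline{Step 1: a general bound}.} For $\Lambda\in\{M,\Phi\}$, let $O_k$ be the oscillation of $\Lambda(f)$ on the $k$th cell and $O=\max_{k\le N}O_k$. For $\Lambda=A$, let $O=0$. We claim that
\begin{equation}\label{general}
\Big\|\sup_{[0,N]}|\Lambda(f)|\Big\|_p\le CN^{\frac{1-H}2}\|f\|_\Lambda+C\|O\|_p .
\end{equation}
Let $\varepsilon=(1-H)/4$. By \eqref{energy} and Kolmogorov's criterion in $L^2(dx)$, we have $\mathcal E_{s,t}\le\mathcal KN^\varepsilon(t-s)^{1/2-\varepsilon}$ on $[0,N]$, with $\|\mathcal K\|_p\le C\|f\|_\Lambda$.

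Fix $t$ and cut $[t,N]$ at the points $t+2^j$. For $A$ we use all $j\in\mathbb Z$. Otherwise we use $j\ge1$, and bound the first increment by $3O$. The increment that starts at $t+2^j$ depends only on the path after $t+2^{j-1}$. So Lemma \ref{shift} gives
\begin{align*}
\E_t|\Lambda_N(f)-\Lambda_t(f)|&\le3\E_tO+C\sum_{2^j\le N}2^{-jH/2}N^\varepsilon2^{j(1/2-\varepsilon)}(\E_t\mathcal K^2)^{1/2}\\
&\le\E_t\Big[3O+CN^{\frac{1-H}2}\sup_r(\E_r\mathcal K^2)^{1/2}\Big].
\end{align*}
Lemma \ref{bmo} and Doob's inequality in $L^{p/2}$ prove \eqref{general}, and with it \eqref{maxA}.

\textit{\underline{Step 2: low frequencies}.} Write $f=f^\lo+f^\hi$, cutting $\hat f$ at $|\eta|=1$. Then $|f^\hi(0)|=\delta_n(F)$. By the Cauchy--Schwarz inequality, $\sup|(f^\lo)'|\le C\|f\|_\Phi$. For $s,t$ in the $k$th cell, Young's inequality therefore gives
\begin{equation}\label{low}
|\Phi_t(f^\lo)-\Phi_s(f^\lo)|\le C\|f\|_\Phi\big(1+[B]^2_{\kappa,[k,k+1]}\big)|t-s|^\kappa .
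\end{equation}
These seminorms are identically distributed with all moments finite. The maximum of their squares over $k\le N$ thus has $L^p$ norm $O(N^\varepsilon)$. So \eqref{general} proves \eqref{max} for $f^\lo$.

\textit{\underline{Step 3: high frequencies}.} For smooth $g$ and $q\ge2$,
\begin{equation}\label{Iq}
\|I_t(g)-I_s(g)\|_q\le C(t-s)^H\min\big(s^{-H/q}\|g\|_{L^q},\ \sup|g|\big).
\end{equation}
To see this, replace $g$ by $g(x+\cdot)$. The first component is $\int_{B^1_s}^{B^1_t}g(x+y)dy$, with $L^q(dx)$ norm at most $|B^1_t-B^1_s|\,\|g\|_{L^q}$. Given $B^1$, the other components are Gaussian with variance
\[
\int_{[s,t]^2}g(x+B^1_r)g(x+B^1_{r'})\mu'(r-r')\,dr\,dr',
\]
whose $L^{q/2}(dx)$ norm is at most $(t-s)^{2H}\|g\|_{L^q}^2$. Lemma \ref{shift} gives the first bound in \eqref{Iq}. The same formulas at $x=0$ give the second.

On the $k$th cell, $dM(g)=dI(g)-g(B_k)dB$. We apply \eqref{Iq} and Kolmogorov's criterion to the first term, and Lemma \ref{shift} to the second. On the cell $k=0$ we sum over the intervals $[2^{-j-1},2^{-j}]$. The oscillations of $M(g)$ then satisfy
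\[
\E O_k^p\le Ck^{-H}\|g\|_{L^p}^p\quad(k\ge1),\qquad\|O_0\|_p\le C\|g\|_{L^p}+C|g(0)| .
\]
Hence $\|O\|_p\le CN^{(1-H)/p}\|g\|_{L^p}+C|g(0)|$. Take $g=f^\hi$. Since $\frac1p=\frac12-\alpha_1$, Sobolev's inequality gives $\|g\|_{L^p}\le C\|g\|_A$. Also $\|g\|_M\le\|g\|_A\le\|f\|_\Phi$. Applying \eqref{general} to $M(g)$ and to $A(g)$ completes the proof of \eqref{max}.

\textit{\underline{Step 4: the other two bounds}.} After the first cell, \eqref{incr1} is contained in \eqref{incr}. On the first cell,
\[
\Phi(f)=\Phi(f^\lo)+I(f^\hi)-\tfrac12A(f^\hi)-f^\hi(0)B,
\]
and we use \eqref{low}, \eqref{I2} and \eqref{incr}. Finally, the second bound in \eqref{Iq} shows that the oscillations of $M(f)$ satisfy $\|O_k\|_q\le C_q\sup|f|$ for every $q$. So $\|O\|_p\le CN^\varepsilon\sup|f|$, and \eqref{general} gives \eqref{maxM}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
The definition of the weights gives, for $n\ge3$,
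\begin{equation}\label{weights}
w_{M,n}(\xi)+w_{\Phi,n}(\xi)\le C|\xi|^{\alpha_1},\qquad\nu_H(n)w_{\Phi,n}(\xi)\le C(1+|\xi|)^{\alpha_2}.
\end{equation}
For $|\xi|\ge n^H$, the second bound uses $\nu_H(n)\le n^{H(\alpha_2-\alpha_1)}$. Moreover, for fixed $\xi$,
\begin{equation}\label{limits}
w_{M,n}(\xi)\to|\xi|^{\alpha_1},\qquad\nu_H(n)w_{\Phi,n}(\xi)\to c|\xi|^{\alpha_2}.
\end{equation}

We assume that $F$ has compact support. If $\ell\ge2$, then $F$ and its fine mollifications vanish on a fixed ball around $0$. The path stays in this ball up to time $s$ with probability tending to $1$ as $s\to0$. In that case it therefore suffices to estimate increments after a fixed $s>0$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{known}, we must show that $\Phi^n(F)\to0$. By \eqref{weights} and dominated convergence, $\|F\|_{\Phi,n}\to0$. For $\ell\ge2$ we conclude by \eqref{incr}. For $\ell=1$, the Cauchy--Schwarz inequality gives $\delta_n(F)=O(n^{H(1/2-\alpha_1)})=O(n^{(1-H)/2})$, and we conclude by \eqref{max}.
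\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G\in\HH^{\alpha_2}$. By \eqref{weights}, $\nu_H(n)\|G\|_{\Phi,n}\le C\|G\|_{\HH^{\alpha_2}}$. If $\ell=1$ and $G$ is continuous, then
\[
\nu_H(n)\delta_n(G)\le\nu_H(n)\int_{|\xi|>n^H}|\hat G|\le Cn^{\frac{1-H}2}\|G\|_{\HH^{\alpha_2}},
\]
and \eqref{max} gives
\begin{equation}\label{unif}
\limsup_n\Big\|\nu_H(n)\sup_{[0,T]}|\Phi^n(G)|\Big\|_2\le C\|G\|_{\HH^{\alpha_2}} .
\end{equation}
If $\ell\ge2$, \eqref{incr} gives the same bound for each increment after time $s$. When $H<\frac34$, \eqref{maxd} gives it for their supremum.

For $H>\frac34$ and smooth $G$, these bounds pass to $\int\nabla G(B)dZ$ by Proposition \ref{known} and Fatou's lemma. This justifies the definition in Section \ref{defs}. For $H\le\frac34$ they hold for $\int\nabla G(B)dW$, by Doob's inequality and $\E|\nabla G(B_r)|^2\le Cr^{-H\ell}\|\nabla G\|_{L^2}^2$.

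Let $F_k$ be mollifications of $F$, so that $F_k\to F$ in $\HH^{\alpha_2}$. Regularity is a componentwise condition, so Proposition \ref{known} applies to the $2m$-dimensional integrand $(v,F_k(B))$. Adding its two halves proves the theorem for $v+F_k(B)$. The bounds above, with $G=F-F_k$, allow us to apply the approximation principle.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $(\Lambda,r_n,\alpha)$ be $(M,1,\alpha_1)$ in case (1) and $(\Phi,\nu_H(n),\alpha_2)$ in case (2). Put
\[
X_n(F)=r_n(\Lambda^n_t-\Lambda^n_s)(F),\qquad a_n=r_n\|F\|_{\Lambda,n}<\infty .
\]
If $F\in\HH^\alpha$, then $X_n(F)$ is bounded in $L^2$ by \eqref{incr} and \eqref{weights}. Assume now that $F\notin\HH^\alpha$. Then $a_n\to\infty$, by \eqref{limits} and Fatou's lemma.

\textit{\underline{Step 1: a lower bound}.} Let $\mathcal S_n=\{\xi:|\xi|\ge K',\ n^{-H}|\xi|\notin[1/K,K]\}$. Since $\tau(n^{-H}\xi)\le1+n|\xi|^{-1/H}$, Propositions \ref{upper} and \ref{lower} give, for $K'$ and $n$ large,
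\[
c\,r_nw_{\Lambda,n}(\xi)\le\|X_n(e_\xi)\|_2\le\|X_n(e_\xi)\|_4\le C\,r_nw_{\Lambda,n}(\xi),\qquad\xi\in\mathcal S_n .
\]
By Lemma \ref{shift}, write $B=\zeta+B'$ on $[s/2,\infty)$, with $\zeta$ independent of $B'$. Let $\Omega_R=\{\sup_{[s/2,t]}|B'|\le R\}$. By the Cauchy--Schwarz inequality, we can fix $R$ so that $\E[|X_n(e_\xi)|^2;\Omega_R]\ge cr_n^2w_{\Lambda,n}(\xi)^2$ on $\mathcal S_n$.

On $\Omega_R$, the functional $X_n(F)$ computed along $x+B'$ vanishes for $x$ outside a fixed ball, because $F$ has compact support. On that ball the density of $\zeta$ is bounded below. So \eqref{planch}, applied to mollifications of $F$ before passing to the limit, gives
\[
\E|X_n(F)|^2\ge c\int|\hat F(\xi)|^2\,\E[|X_n(e_\xi)|^2;\Omega_R]\,d\xi\ge cb_n^2,\qquad b_n^2:=r_n^2\int_{\mathcal S_n}|\hat F|^2w_{\Lambda,n}^2 .
\]

\textit{\underline{Step 2: the missing frequencies}.} Fix an integer $j$ with $j^H>K^2$. The sets $\mathcal S_n$ and $\mathcal S_{jn}$ cover $\{|\xi|\ge K'\}$, and $r_{jn}w_{\Lambda,jn}\asymp r_nw_{\Lambda,n}$. By \eqref{weights}, the frequencies $|\xi|<K'$ contribute $O(1)$ to $a_n$. Hence $a_{jn}\asymp a_n\le C(1+b_n+b_{jn})$. Along a subsequence we therefore have $\|X_n(F)\|_2\ge ca_n\to\infty$. This proves (1) and (2).

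\textit{\underline{Step 3: boundedness in probability}.} Let $\ell=1$. For large $n$ we have $\|X_n(F)\|_p\le Ca_n$. In case (1), with $F$ bounded, this follows from \eqref{maxM}. In case (2) it follows from \eqref{max}: the variable $X_n(F)$ does not depend on $F(0)$, which we may choose so that $\delta_n(F)=0$. Since $p>2$, the Paley--Zygmund inequality gives $\PP(|X_n(F)|\ge ca_n)\ge c$ along the subsequence of Step 2. So $X_n(F)$ is not bounded in probability.\qed

\subsection{Proof of Theorem \ref{T4}}
Here $\ell=1$. We first treat a smooth profile concentrated at scale $n^{-H}$, using Gordin's martingale decomposition \cite{Go} under an infinite measure.

\begin{proposition}\label{band}
Let $f\in L^2(\R)$ be real, with $\hat f$ supported in a compact subset of $\R\setminus\{0\}$. Put $f_{n,a}=f(n^H(\cdot-a))$ and $\Sigma_j(f)^2=\frac1{2\pi}\int|\hat f|^2\sigma_j^2$. Then, jointly over $j$ and over finitely many distinct levels $a$,
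\[
n^{\frac{1-H}2}\Phi^{n,j}(f_{n,a})\longrightarrow\Sigma_j(f)\,\beta^{a,j}(L_\cdot(a))\quad\text{stably in }\mathcal C_\R([0,T]).
\]
\end{proposition}

\begin{proof}
\textit{\underline{Step 1: martingale decomposition}.} The map $S(y,\omega)=(y+B^1_1,\theta_1\omega)$ preserves the measure $\mathbb Q=dy\otimes\PP$. Let $\varphi(y,\omega)=\Phi_1(f(y+\cdot))$. Then $\varphi\circ S^k$ is the increment of $\Phi(f(y+\cdot))$ on the $k$th cell. By \eqref{cond} and Plancherel's theorem, the series $r=\sum_{k\ge0}\E_0[\varphi\circ S^k]$ converges in $L^2(\mathbb Q)$. Put
\[
D=\varphi+r\circ S-r .
\]
For fixed $y$, $D$ is $\F_1$-measurable and $\E_0D=0$. The $D\circ S^k$ are therefore orthogonal, and
\[
\int D^jD^l\,d\mathbb Q=\lim_N\frac1N\int(\Phi^j_N\Phi^l_N)(f(y+\cdot))\,d\mathbb Q=\Sigma_j(f)^2\,\I_{j=l}.
\]
For $j=l$ we used \eqref{planch}, \eqref{sigma} and dominated convergence. The other terms vanish because, for $j\ge2$, changing the sign of $B^j$ changes the sign of $\Phi^j$ alone.

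In Steps 2 and 3 we replace $B$ by $X=x+B$, where $x$ is an independent standard Gaussian variable, added to the first coordinate and included in $\F_0$. For a function $\psi(y,\omega)$, put
\[
\psi^{n,a}_k=\psi\big(n^H(X^1_{k/n}-a),\,\omega^{n,k}\big),\qquad\omega^{n,k}=\sqrt n\,(\omega_{(k+\cdot)/n}-\omega_{k/n}).
\]
Integrating first in $x$, we get
\begin{equation}\label{L1}
\E|\psi^{n,a}_k|\le n^{-H}\|\psi\|_{L^1(\mathbb Q)} .
\end{equation}

\textit{\underline{Step 2: a law of large numbers}.} We claim that, for $\psi\in L^1(\mathbb Q)$,
\begin{equation}\label{lln}
n^{H-1}\sum_{k<\lfloor nt\rfloor}\psi^{n,a}_k\longrightarrow L_t(a-x)\int\psi\,d\mathbb Q\qquad\text{in }L^1 .
\end{equation}
By \eqref{L1} and density, we may take $\psi=g(y)\exp(i\int h\cdot d\omega)$, with $\hat g\in C_c^\infty$ and $h\in L^2(\R;\R^d)$. Let $\epsilon_k=\exp(i\int h\cdot d\omega^{n,k})$. This is a stationary ergodic sequence whose law does not depend on $n$. As functions of $x$, the two sides of \eqref{lln} have Fourier transforms $e^{-i\xi a}$ times
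\[
\hat g(n^{-H}\xi)\,\frac1n\sum_{k<\lfloor nt\rfloor}e^{i\xi B^1_{k/n}}\epsilon_k
\qquad\text{and}\qquad
\hat g(0)\,\E[\epsilon_0]\int_0^te^{i\xi B^1_s}ds .
\]
For fixed $\xi$ the first converges to the second in $L^2(\Omega)$, by the ergodic theorem and the continuity of $B$. Since $\mathrm{Var}(G+G')\ge\frac12\mathrm{Var}\,G-\mathrm{Var}\,G'$, the second moment of the first is at most
\[
\frac C{n^2}\,\I_{|\xi|\le Cn^H}\sum_{k,l<nt}e^{-\xi^2|(k-l)/n|^{2H}/4}\le C(1+|\xi|)^{-1/H}.
\]
This bound is integrable in $\xi$. By Plancherel's theorem the convergence holds in $L^2(dx\otimes\PP)$, which implies \eqref{lln}.

\textit{\underline{Step 3: the limit along $X$}.} Put $\xi^{n,a}_k=n^{(H-1)/2}D^{n,a}_k$. By \eqref{scale},
\[
n^{\frac{1-H}2}\Phi^n_{k/n}(f_{n,a})=\sum_{l<k}\xi^{n,a}_l+n^{\frac{H-1}2}(r^{n,a}_0-r^{n,a}_k).
\]
By the argument for \eqref{low}, the oscillations between grid points are uniformly negligible. For $\psi\in L^2(\mathbb Q)$ and $\varepsilon>0$, \eqref{L1} gives
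\[
n^{H-1}\sum_{k\le nT}\E\big[|\psi^{n,a}_k|^2;\,|\psi^{n,a}_k|>\varepsilon n^{\frac{1-H}2}\big]\longrightarrow0 .
\]
With $\psi=r$, this shows that the terms in $r$ are uniformly negligible. With $\psi=D$, it is the Lindeberg condition of Proposition \ref{jacod}.

By \eqref{lln} with $\psi=\E_0[D^jD^l]$, the conditional covariances at level $a$ converge to $\Sigma_j(f)^2\I_{j=l}L_t(a-x)$, and $L_t(a-x)$ is the local time of $X^1$ at $a$. For two levels $a\ne b$,
\[
\sum_{k<nT}\E|\xi^{n,a}_k||\xi^{n,b}_k|\le C\int|D(y,\omega)|\,|D(y+n^H(a-b),\omega)|\,d\mathbb Q\longrightarrow0 .
\]
Finally, $\E_{k/n}[\xi^{n,a}_k\otimes(\omega_{(k+1)/n}-\omega_{k/n})]=n^{H/2-1}\psi^{n,a}_k$, where $\psi=\E_0[D\otimes\omega_1]\in L^2(\mathbb Q)$. Applied to $|\psi|^2$, \eqref{L1} gives $\E|\psi^{n,a}_k|\le n^{-H/2}\|\psi\|_{L^2(\mathbb Q)}$. Since $L^1\cap L^2$ is dense in $L^2$, this and \eqref{L1} show that $\E|\psi^{n,a}_k|=o(n^{-H/2})$, uniformly in $k$. So the last condition of Proposition \ref{jacod} holds, and the result is proved for $X$.

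\textit{\underline{Step 4: return to $B$}.} Let $s>0$ and $n\ge1/s$. The increments after time $2s$ of our processes, and of the local times, are functionals of the path on $[s,T]$. By Lemma \ref{shift}, the laws of $B$ and $X$ on $[s,T]$ are equivalent. Stable convergence is preserved by an absolutely continuous change of measure. So these increments converge along $B$, stably with respect to $\sigma(B_t:t\in[s,T])$. Conditioning a test variable on this $\sigma$-field gives stability with respect to $\sigma(B)$.

By \eqref{max}, the supremum over $[0,2s]$ of the normalised process has $L^p$ norm at most $Cs^{(1-H)/2}\|f\|_\Phi+o(1)$. We let $s\to0$ and apply the approximation principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $n^{(1-H)/2}=o(\nu_H(n))$, Proposition \ref{known} shows that $v$ does not contribute. We assume that $F$ has compact support and write the estimates for one of its components. Then $\pi=dF$ is a finite measure and $\hat F(\xi)=\hat\pi(\xi)/(i\xi)$. Hence $F\in\HH^{\alpha_1}$ and $\|F\|_{\Phi,n}=O(n^{(H-1)/2})$. Also $\delta_n(F)=O(1)$, because the primitives of $\sin y/y$ are bounded.

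Enumerate the jump levels as $a_1,a_2,\dots$. For an integer $K>1$, let $\pi_K$ be the restriction of $\pi$ to $\{a_i:i\le K\}$. For $R>1$, define $f$ by $\hat f(\eta)=(i\eta)^{-1}\I_{1/R\le|\eta|\le R}$, and put
\[
G_n=F-\sum_{i\le K}\Delta F(a_i)f_{n,a_i}.
\]
Then $\delta_n(G_n)=O(1)$. With the integrable function $\lambda(\eta)=w_\Phi(\eta)^2/\eta^2$,
\begin{align*}
n^{1-H}\|G_n\|_{\Phi,n}^2&=\int\big|\hat\pi(n^H\eta)-\I_{1/R\le|\eta|\le R}\,\hat\pi_K(n^H\eta)\big|^2\lambda(\eta)d\eta\\
&\le\int|(\hat\pi-\hat\pi_K)(n^H\eta)|^2\lambda(\eta)d\eta+|\pi|(\R)^2\int_{|\eta|\notin[1/R,R]}\lambda .
\end{align*}
The first integral on the last line equals
\[
\iint\hat\lambda(n^H(a-b))\,(\pi-\pi_K)(da)\,(\pi-\pi_K)(db).
\]
As in Wiener's lemma, only the diagonal survives in the limit, since $\hat\lambda$ is bounded and vanishes at infinity. The limit is $\hat\lambda(0)\sum_{i>K}\Delta F(a_i)^2$. By \eqref{max},
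\[
\lim_{K,R\to\infty}\ \limsup_n\Big\|n^{\frac{1-H}2}\sup_{[0,T]}|\Phi^n(G_n)|\Big\|_p=0 .
\]
By Proposition \ref{band}, jointly over $j$ and over the components of $F$,
\[
n^{\frac{1-H}2}\Phi^{n,j}(F-G_n)\longrightarrow\Sigma_j(f)\sum_{i\le K}\Delta F(a_i)\,\beta^{a_i,j}(L_\cdot(a_i))\quad\text{stably}.
\]
We have $\Sigma_j(f)\to\Sigma_j$ as $R\to\infty$. The sums converge uniformly in probability as $K\to\infty$, because $\sum_i|\Delta F(a_i)|<\infty$ and $\sup_aL_T(a)<\infty$. The approximation principle completes the proof.
\end{proof}

\end{document}
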